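\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm,nohead]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\title{Real zeros of trigonometric polynomials with dependent Gaussian coefficients:\\ a short proof of the nodal asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_n$ be a random trigonometric polynomial of degree $n$ whose cosine and sine coefficients are two independent copies of a stationary Gaussian sequence with spectral density $\psi$. Angst, Pautrel and Poly proved that, if $\psi$ has a H\"older derivative on an open set of full measure, the number of zeros of $f_n$ over a period satisfies
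\[
\lim_{n\to+\infty}\frac{\E[\cN(f_n,[0,2\pi])]}{n}
=\frac{\lambda(\{\psi=0\})}{\pi\sqrt2}+\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}.
\]
We give a short proof. Subtracting an exact derivative from the normalized Kac--Rice integrand makes it bounded by $4$, whatever the spectral density, and the theorem follows by dominated convergence. The same proof gives the limit $2/\sqrt3$ whenever $\psi>0$ almost everywhere, with no condition on $\log\psi$ or on the singular part of the spectral measure. A separate argument shows that in this case the convergence also holds almost surely.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

This note concerns the way in which correlations between the coefficients of a random trigonometric polynomial affect its number of real zeros. Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be independent, centered, stationary Gaussian sequences with
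\[
\E[a_ka_\ell]=\E[b_kb_\ell]=\rho(k-\ell),\qquad \rho(k)=\int e^{-iku}\,\mu(du),
\]
where $\mu$ is a symmetric probability measure on $\mathbb R/2\pi\mathbb Z$. We write $\lambda$ for Lebesgue measure, of total mass $2\pi$, and $\psi$ for the density of the absolutely continuous part of $\mu$. Throughout, $\mu$ is not purely singular. We set
\[
f_n(x):=\frac1{\sqrt n}\sum_{k=1}^n\big(a_k\cos(kx)+b_k\sin(kx)\big),
\]
and $\cN(f,I)$ denotes the number of zeros of $f$ in $I$.

\medskip
The equivalent $2n/\sqrt3$ for the mean number of zeros goes back to Dunnage \cite{Dun66} in the independent case. Angst, Dalmao and Poly \cite{ADP19} extended it to continuous spectral densities that are bounded below, while Pautrel \cite{Pau20} showed that for an atomic $\mu$ the normalized mean may have no limit. Angst, Pautrel and Poly \cite{APP22} then found the formula displayed in the abstract, in which the zero set of $\psi$ produces a non-universal limit. The later work \cite{ANP24} treats non-Gaussian coefficients, with a spectral density bounded below. We know of no other proof of the formula of \cite{APP22}.

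\medskip
The difficulty is to pass to the limit in the Kac--Rice integral, whose denominator $\E[f_n(x)^2]$ tends to zero on $\{\psi=0\}$. The proof in \cite{APP22} dominates the integrand by combining convergence rates for two kernels with a lower bound on the variance. It identifies the limit on $\{\psi=0\}$ through a Fourier computation in $L^2$ and an extraction of subsequences. Near the points where $\psi$ is not smooth, it uses a discrepancy theorem for complex roots \cite{PY15}.

\medskip
None of these steps is needed here. We replace the integrand by another one with the same integral, which is controlled by $\E[f_n''^2]/\E[f_n'^2]$. This ratio is much better behaved than $\E[f_n'^2]/\E[f_n^2]$: the kernel $\sum_{k\le n}e^{ikt}$ has real zeros, whereas its derivative has none and dominates the higher derivatives pointwise.

\subsection{Main results and comments}

Our purpose is to reprove the following statement, which is Theorem 1.1 of \cite{APP22} (we use the numbering of the arXiv version).

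\begin{thm}[Angst, Pautrel, Poly]\label{thm.main}
Let $\mu(dx)=\psi(x)dx$, where $\psi$ is of class $\mathcal C^1$ with H\"older derivative on an open set of full measure. Then
\begin{equation}\label{eq.main}
\lim_{n\to+\infty}\frac{\E[\cN(f_n,[0,2\pi])]}{n}
=\frac{\lambda(\{\psi=0\})}{\pi\sqrt2}+\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}.
\end{equation}
\end{thm}

The regularity of $\psi$ will only serve to ensure that
\[
J(x):=\int_0^{2\pi}\frac{\psi(u)}{|e^{iu}-e^{ix}|^2}\,du\in(0,+\infty]
\]
is finite at almost every zero of $\psi$. The proof thus gives more.

\begin{thm}\label{thm.general}
The limit \eqref{eq.main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\psi>0$ almost everywhere, the singular part of $\mu$ being arbitrary;
\item[(ii)] $\mu(dx)=\psi(x)dx$, and $J(x)<+\infty$ for almost every $x\in\{\psi=0\}$.
\end{itemize}
\end{thm}

\begin{rmk}
Case (i) contains Theorem 1.3 of \cite{APP22}, which assumes $\log\psi\in L^{1+\eta}$. Case (ii) contains Theorem 1.2 of \cite{APP22}, in which $\{\psi=0\}$ is a finite union of intervals and points, since $J$ is finite in the interior of these intervals. It also covers every density that is differentiable almost everywhere, see Remark \ref{rmk.marc}.
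\end{rmk}

The remaining nodal result of \cite{APP22}, Theorem 1.4 there, is an almost sure limit for absolutely continuous $\mu$, under a Besov condition on $\psi$ and the integrability of a negative power of $\psi$. Positivity alone turns out to be enough.

\begin{thm}\label{thm.as}
If $\psi>0$ almost everywhere, then almost surely
\[
\lim_{n\to+\infty}\frac{\cN(f_n,[0,2\pi])}{n}=\frac2{\sqrt3}.
\]
\end{thm}

\begin{rmk}[Sources of the ideas]
Writing the covariances as convolutions and applying a Fej\'er--Lebesgue argument comes from \cite{ADP19,APP22}. The Riemann--Lebesgue lemma is used in \cite{APP22} on intervals where $\psi$ vanishes, and it is remarked there that a pointwise treatment of the zero set should be possible. The Kac--Rice integral is the length of a spherical curve \cite{EK95}. In that language, Lemma \ref{lem.KR} is an exact form of the generalized Rolle theorem of Khovanskii and Yakovenko \cite{KY96}, and differentiating the angle between a curve and its velocity is a known route to their inequality. What we add is to keep the identity and to combine it with the kernel inequality of Lemma \ref{lem.kernel}.

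For Theorem \ref{thm.as}, the localization at a uniform random point is that of \cite{SZ54,AP21,APP22}. Gaussian concentration was applied to nodal counts in \cite{NS09}, and the fact that high derivatives have almost only real zeros is studied in \cite{FY06}.
\end{rmk}

Section \ref{sec.mean} contains the complete proof of Theorems \ref{thm.main} and \ref{thm.general}. Section \ref{sec.as} proves Theorem \ref{thm.as} and is not needed for them.

\section{Nodal asymptotics in expectation}\label{sec.mean}

\subsection{Preliminaries on the Kac--Rice formula and trigonometric kernels}

For integers $j,\ell\ge0$, and omitting the index $n$, we set
\[
Y_j(x):=\frac{f_n^{(j)}(x)}{n^j},\qquad c_{j\ell}(x):=\E[Y_j(x)Y_\ell(x)],\qquad
S_j(t):=\sum_{k=1}^n\Big(\frac kn\Big)^je^{ikt}.
\]
By the definition of $\mu$,
\begin{equation}\label{eq.twopoint}
\E[f_n(x)f_n(y)]=\frac1n\sum_{k,k'=1}^n\rho(k-k')\cos(kx-k'y)
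=\frac1n\,\Re\int S_0(x-u)\overline{S_0(y-u)}\,\mu(du).
\end{equation}
Differentiating in $x$ and $y$ gives
\begin{equation}\label{eq.cov}
c_{j\ell}=\Re\big(i^{\,j-\ell}\,\Gamma_{j\ell}\big),\qquad\text{where}\quad
\Gamma_{j\ell}(x):=\frac1n\int (S_j\overline{S_\ell})(x-u)\,\mu(du).
\end{equation}

Since $\mu$ has infinite support, $\E[(\sum v_ka_k)^2]=\int|\sum v_ke^{iku}|^2\mu(du)>0$ for every nonzero $v\in\mathbb R^n$. The Gaussian vector $(a_k,b_k)_{k\le n}$ is therefore non-degenerate, and so is its image $(Y_0(x),Y_1(x))$ under a surjective linear map. Hence $\Delta:=c_{00}c_{11}-c_{01}^2$ is positive everywhere. The Kac--Rice formula, which holds for any centered Gaussian process with $\mathcal C^1$ paths and positive variance \cite[Chapter 3]{AW09}, reads
\begin{equation}\label{eq.KR}
\frac{\E[\cN(f_n,[0,2\pi])]}{n}=\frac1\pi\int_0^{2\pi}\frac{\sqrt\Delta}{c_{00}}\,dx.
\end{equation}

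\begin{lma}\label{lem.KR}
Let $R_n:=\big(c_{01}c_{12}/c_{11}-c_{02}\big)/\sqrt\Delta$. Then
\[
\frac{\E[\cN(f_n,[0,2\pi])]}{n}=\frac1\pi\int_0^{2\pi}R_n(x)\,dx
\qquad\text{and}\qquad |R_n|\le\sqrt{\frac{c_{22}}{c_{11}}}.
\]
\end{lma}

\begin{proof}
The function $\theta:=\arcsin\big(c_{01}/\sqrt{c_{00}c_{11}}\big)$ is smooth and $2\pi$-periodic. From $c_{00}'=2nc_{01}$, $c_{11}'=2nc_{12}$ and $c_{01}'=n(c_{11}+c_{02})$ we get
\[
\frac{\theta'}{n}=\frac1{\sqrt\Delta}\Big(c_{11}+c_{02}-\frac{c_{01}^2}{c_{00}}-\frac{c_{01}c_{12}}{c_{11}}\Big)
=\frac{\sqrt\Delta}{c_{00}}-R_n.
\]
As $\theta'$ has integral zero, the first claim follows from \eqref{eq.KR}. Next, $W:=Y_0-(c_{01}/c_{11})Y_1$ satisfies $\E[W^2]=\Delta/c_{11}$ and $\E[WY_2]=-R_n\sqrt\Delta$. The second claim is the Cauchy--Schwarz inequality for $W$ and $Y_2$.
\end{proof}

\begin{lma}\label{lem.kernel}
For all $n\ge1$, $j\ge0$ and $z=e^{it}$,
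\[
|S_j(t)|\le\min\Big(n,\frac2{|1-z|}\Big)\le4\,|S_1(t)|.
\]
In particular, by \eqref{eq.cov}, $c_{jj}\le16\,c_{11}$.
\end{lma}

\begin{proof}
Clearly $|S_j|\le n$. Summation by parts gives
\begin{equation}\label{eq.abel}
(1-z)S_0=z-z^{n+1},\qquad
(1-z)S_j=\sum_{k=1}^n\frac{k^j-(k-1)^j}{n^j}\,z^k-z^{n+1}\quad(j\ge1).
\end{equation}
The coefficients in the last sum are non-negative and add up to $1$, so $|(1-z)S_j|\le2$. This is the first inequality.

If $|S_0|\le n/2$, then $|(1-z)S_1|=|S_0/n-z^{n+1}|\ge1/2$, that is $2/|1-z|\le4|S_1|$. If $|S_0|>n/2$, the change of index $k\mapsto n+1-k$ gives $S_1+z^{n+1}\overline{S_1}=(1+1/n)S_0$, whence $n<2|S_0|\le4|S_1|$.
\end{proof}

\subsection{Pointwise limits of the covariances}

\begin{lma}\label{lem.limits}
As $n$ goes to infinity, the following limits hold.
\begin{itemize}
\item[(a)] For almost every $x$ and all $j,\ell\ge0$, we have $\Gamma_{j\ell}(x)\to2\pi\psi(x)/(j+\ell+1)$.
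\item[(b)] If $\mu(du)=\psi(u)du$ and $J(x)<+\infty$, then $n\Gamma_{00}(x)\to2J(x)$, and $n\Gamma_{j\ell}(x)\to J(x)$ for all other $j,\ell\in\{0,1,2\}$.
\end{itemize}
\end{lma}

\begin{proof}
(a) This is the classical Fej\'er--Lebesgue argument. The kernel $K_n:=S_j\overline{S_\ell}/n$ satisfies
\[
\int_{-\pi}^{\pi}K_n(t)\,dt=\frac{2\pi}n\sum_{k=1}^n\Big(\frac kn\Big)^{j+\ell}\longrightarrow\frac{2\pi}{j+\ell+1}.
\]
For $|t|\le\pi$, Lemma \ref{lem.kernel} and $|1-e^{it}|\ge2|t|/\pi$ give
\[
|K_n(t)|\le\min\Big(n,\frac{\pi^2}{nt^2}\Big)=2\pi^2n\int_\pi^\infty\mathbf 1_{\{|t|\le s/n\}}\frac{ds}{s^3}.
\]
Let $r\,\varepsilon_x(r)$ be the mass that the total variation measure $|\mu-\psi(x)\lambda|$ gives to the points within distance $r$ of $x$. By Lebesgue's differentiation theorem \cite[Chapter 7]{Rud87}, for almost every $x$ the function $\varepsilon_x$ tends to $0$ at $0$, and it is then bounded on $(0,+\infty)$. For such $x$, Fubini's theorem and dominated convergence yield
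\[
\Big|\Gamma_{j\ell}(x)-\psi(x)\int_{-\pi}^{\pi}K_n(t)\,dt\Big|
\le2\pi^2\int_\pi^\infty\varepsilon_x(s/n)\frac{ds}{s^2}\longrightarrow0.
\]

(b) Put $z=e^{i(x-u)}$, $\delta_0=1$ and $\delta_1=\delta_2=0$. For fixed $z\ne1$, the sums $S_0$ and $S_1$ are bounded in $n$. For $j=1,2$, the sum over $k$ in \eqref{eq.abel} equals $S_0/n$ and $2S_1/n-S_0/n^2$ respectively. Hence
\[
(1-z)S_j(x-u)=z(\delta_j-z^n)+o(1),\qquad j=0,1,2,
\]
with all terms uniformly bounded. The function $h(u):=\psi(u)/|1-z|^2$ is integrable, with integral $J(x)$. By dominated convergence,
\[
n\Gamma_{j\ell}(x)=\int_0^{2\pi}(\delta_j-z^n)(\delta_\ell-\bar z^{\,n})\,h(u)\,du+o(1).
\]
The terms in $z^n$ and $\bar z^{\,n}$ tend to zero by the Riemann--Lebesgue lemma, which leaves $(\delta_j\delta_\ell+1)J(x)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
By Lemmas \ref{lem.KR} and \ref{lem.kernel}, $|R_n(x)|\le4$ for all $n$ and $x$. By \eqref{eq.cov} and Lemma \ref{lem.limits}, for almost every $x$,
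\[
\begin{array}{rcll}
(c_{00},c_{11},c_{02},c_{01},c_{12})&\longrightarrow&2\pi\psi(x)\,\big(1,\tfrac13,-\tfrac13,0,0\big)&\text{if }\psi(x)>0,\\[4pt]
n\,(c_{00},c_{11},c_{02},c_{01},c_{12})&\longrightarrow&J(x)\,(2,1,-1,0,0)&\text{if }\psi(x)=0,
\end{array}
\]
the second line being needed only in case (ii). Now $R_n$ is unchanged when all the $c_{j\ell}$ are multiplied by the same positive number. So $R_n(x)$ tends to $1/\sqrt3$ in the first case and to $1/\sqrt2$ in the second. Dominated convergence in Lemma \ref{lem.KR} gives \eqref{eq.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $x$ be a zero of $\psi$ in the given open set. It is a minimum of $\psi$, so $\psi'(x)=0$, and $\psi(u)=O(|u-x|^{1+\alpha})$ near $x$ for some $\alpha>0$. Thus $J(x)<+\infty$, and case (ii) of Theorem \ref{thm.general} applies.
\end{proof}

\begin{rmk}\label{rmk.marc}
For $\mu(dx)=\psi(x)dx$, it is enough that $\psi$ be differentiable almost everywhere, by the classical argument of Marcinkiewicz \cite[Chapter I]{Ste70}. Let $d$ be the distance modulo $2\pi$. Almost every zero of $\psi$ lies in one of the closed sets
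\[
F_p:=\{x:\ \psi(u)\le p\,d(u,x)\ \text{whenever}\ d(u,x)<1/p\},\qquad p=1,2,\dots
\]
The function $\psi$ vanishes on $F_p$, and for $u\notin F_p$,
\[
\psi(u)\int_{F_p}\frac{dx}{d(u,x)^2}\le\frac{2\psi(u)}{d(u,F_p)}\le2p\max(1,\psi(u)).
\]
Integrating in $u$ shows that $J$ is integrable on $F_p$, so that condition (ii) holds.
\end{rmk}

\section{Almost sure nodal asymptotics}\label{sec.as}

Let $X$ be uniform on $[0,2\pi]$ and independent of the coefficients, and let $\Prob_X$ and $\E_X$ refer to $X$ alone. Let $G$ be the centered stationary Gaussian process with covariance $\sin(t)/t=\int_0^1\cos(st)\,ds$, independent of $X$. Its paths are entire, and
\begin{equation}\label{eq.G}
\E[G^{(j)}(0)G^{(\ell)}(0)]=\frac{\Re(i^{\,j-\ell})}{j+\ell+1}.
\end{equation}
We fix an integer $m\ge1$ and consider, in $\mathcal C^{m+1}([0,1])$, the localized process
\[
g_{n,x}(t):=f_n\Big(x+\frac tn\Big)=\sum_{j\ge0}Y_j(x)\frac{t^j}{j!}.
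\]
The norms $w_j$ of the monomials $t^j/j!$ in this space are summable.

\subsection{A limit theorem of Salem--Zygmund type}

The next statement is a $\mathcal C^{m+1}$ version of Theorem 1.6 of \cite{APP22}. We give an independent proof.

\begin{prop}\label{prop.SZ}
Almost surely, the law of $g_{n,X}$ under $\Prob_X$ converges weakly in $\mathcal C^{m+1}([0,1])$ to the law of $g_\infty:=\sqrt{2\pi\psi(X)}\,G$.
\end{prop}

\begin{proof}
On a separable metric space, weak convergence can be tested on a countable family of bounded $1$-Lipschitz functions. So we fix such a function $\Phi$ and show that $M_n:=\E_X[\Phi(g_{n,X})]$ converges almost surely to $\E[\Phi(g_\infty)]$.

\medskip\noindent\underline{Step 1: the mean.}
Take $x$ as in Lemma \ref{lem.limits}(a). By \eqref{eq.cov} and \eqref{eq.G}, each Taylor polynomial of $g_{n,x}$ converges in law to the corresponding one of $\sqrt{2\pi\psi(x)}\,G$. The remainder after order $q$ has expected norm at most $4\sqrt{c_{11}(x)}\sum_{j>q}w_j$ by Lemma \ref{lem.kernel}. This tends to zero uniformly in $n$ as $q\to+\infty$, and the remainder of $G$ is handled likewise by \eqref{eq.G}. Hence $\E[\Phi(g_{n,x})]\to\E[\Phi(\sqrt{2\pi\psi(x)}\,G)]$. Integrating in $x$ gives $\E[M_n]\to\E[\Phi(g_\infty)]$.

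\medskip\noindent\underline{Step 2: the fluctuations.}
Regard the complex span of $e^{-iu},\dots,e^{-inu}$ as a real Euclidean space, with $\langle\xi,\eta\rangle:=\Re\int\xi\bar\eta\,d\mu$ and norm $\|\cdot\|$. By \eqref{eq.twopoint}, $f_n$ has the law of $x\mapsto n^{-1/2}\langle S_0(x-\cdot),\xi\rangle$, where $\xi$ is a standard Gaussian vector of this space. In this representation $Y_j(x)=n^{-1/2}\langle i^jS_j(x-\cdot),\xi\rangle$. For every deterministic $\xi$, Fubini's theorem and Lemma \ref{lem.kernel} give
\[
\E_X|Y_j(X)|\le\frac{1}{\pi\sqrt n}\int_0^\pi\min\Big(n,\frac\pi t\Big)dt\int|\xi|\,d\mu
\le\frac{1+\log n}{\sqrt n}\,\|\xi\|.
\]
Since $g_{n,x}$ is linear in $\xi$, it follows that $M_n$ is a Lipschitz function of $\xi$ with constant $L_n:=(\sum_jw_j)(1+\log n)/\sqrt n$. The Gaussian concentration inequality \cite[Theorem 5.6]{BLM13} states that such a function satisfies
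\[
\Prob\big(|M_n-\E[M_n]|>\varepsilon\big)\le2\exp\big(-\varepsilon^2/(2L_n^2)\big).
\]
This is summable in $n$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{From the limit theorem to the number of zeros}

\begin{proof}[Proof of Theorem \ref{thm.as}]
Write $Z(g):=\cN(g,[0,1])$. This functional is locally constant, for the $\mathcal C^1$ topology, near any function that has only simple zeros and does not vanish at $0$ or $1$. Almost surely $G$ and $G^{(m)}$ are such functions, because a $\mathcal C^1$ process whose one-point densities are uniformly bounded has no multiple zero (Bulinskaya's lemma, \cite[Chapter 1]{AW09}). Moreover $\psi(X)>0$ almost surely. So, by Proposition \ref{prop.SZ}, for almost every realization of the coefficients,
\[
\big(Z(g_{n,X}),Z(g_{n,X}^{(m)})\big)\longrightarrow\big(Z(G),Z(G^{(m)})\big)\quad\text{in law under }\Prob_X.
\]
The Kac--Rice formula and \eqref{eq.G} give
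\[
\E[Z(G)]=\frac1{\pi\sqrt3},\qquad\E[Z(G^{(m)})]=\frac1\pi\sqrt{\frac{2m+1}{2m+3}}.
\]
Almost surely $f_n\not\equiv0$, so $f_n^{(m)}$ has at most $2n$ zeros in a period, and $f_n(0)\neq0$. By Fubini's theorem,
\[
\E_X[Z(g_{n,X})]=\frac{\cN(f_n,[0,2\pi])}{2\pi n},\qquad\E_X[Z(g_{n,X}^{(m)})]\le\frac1\pi.
\]
We now apply Fatou's lemma for convergence in law to two variables: $Z(g_{n,X})$, and $m+Z(g_{n,X}^{(m)})-Z(g_{n,X})$, which is non-negative by Rolle's theorem. The first gives the lower bound, and the second the upper bound, in
\[
\frac2{\sqrt3}\le\liminf_{n\to+\infty}\frac{\cN(f_n,[0,2\pi])}n
\le\limsup_{n\to+\infty}\frac{\cN(f_n,[0,2\pi])}n
\le\frac2{\sqrt3}+2-2\sqrt{\frac{2m+1}{2m+3}}.
\]
Almost surely this holds for every $m$, and we let $m$ go to infinity.
\end{proof}

\end{document}
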